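\documentclass[english,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\title[The trace of minimal graphs with analytic data]{Piecewise analyticity and
optimal regularity for the trace\\ of minimal graphs with analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the trace \(h\) of a minimizer of the relaxed least area problem with
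real-analytic datum \(g\) over a bounded real-analytic planar domain. De Lellis,
De Philippis, and Figalli recently showed that \(h\) is Lipschitz, and that it is
\(C^1\) where the boundary has nonzero curvature. We prove that \(\{h=g\}\) has
finitely many connected components, so that \(h\) is analytic outside a finite
set. Moreover \(h'\) has bounded variation and, between the zeros of the
curvature, it has modulus of continuity \(1/|\log r|\). An example on an annulus
shows that this modulus is optimal. This settles two questions left open by those
authors. We also find the asymptotic behavior of \(h-g\) at the points of nonzero
curvature where \(h\) leaves \(g\).

These phenomena are two-dimensional: for every \(n\ge3\) we exhibit a domain of
\(\R^n\) with smooth algebraic boundary and a locally constant datum whose trace
is discontinuous.
\end{abstract}

\maketitle

\section{Introduction}

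Given a bounded smooth open set \(\Omega\subset\R^n\) and a continuous function
\(g\) on \(\partial\Omega\), the Dirichlet problem for the minimal surface
equation may have no classical solution. A \emph{generalized solution} is a
minimizer \(v\in BV(\Omega)\) of
\begin{equation}\label{e:functional}
\int_\Omega\sqrt{1+|Dv|^2}+\int_{\partial\Omega}|v-g|\,d\mathcal H^{n-1}.
\end{equation}
Minimizers exist and are analytic solutions of the minimal surface equation in
\(\Omega\), see~\cite[Chapter~14]{Giusti}. We write \(h\) for the trace of
\(v\). On an open portion of \(\partial\Omega\) with nonnegative mean curvature,
\(v\) attains the datum continuously~\cite[Theorem~15.9]{Giusti}. Elsewhere \(h\)
may detach from \(g\), and one would like to describe both \(h\) and the
detachment set \(\{h\ne g\}\).

For regular data, Simon~\cite{Simon76} proved that \(h\) is Lipschitz where the
mean curvature is negative, and Lin~\cite{Lin} obtained higher regularity in the
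plane at the points of negative curvature where \(h\ne g\). At a zero of the
curvature the trace can be discontinuous, as shown by Simon~\cite{Simon82} and,
for \(C^\infty\) domains, by Williams~\cite{Williams}. For analytic planar data
the best result available is the following. We denote by \(\kappa\) the inward
curvature of \(\partial\Omega\) and by \(\Sigma\) the finite set
\(\{\kappa=0\}\).

\begin{thm}[De Lellis--De Philippis--Figalli {\cite[Theorem~1.3]{DDF}}]\label{t:DDF}
Assume that \(n=2\) and that \(\partial\Omega\) and \(g\) are real analytic. Then
\(h\) is Lipschitz, has one-sided derivatives everywhere, is \(C^1\) on
\(\partial\Omega\setminus\Sigma\), and is analytic on
\(\{h\ne g\}\setminus\Sigma\). At a point of \(\Sigma\cap\{h\neq g\}\), each of
the two branches of \(h\) has an analytic extension.
\end{thm}

This theorem does not describe the set of \emph{transition points}
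\[
\cT:=\text{the boundary of \(\{h\ne g\}\) relative to \(\partial\Omega\)},
\]
which a priori could be a Cantor set, and it gives no modulus of continuity for
\(h'\) near \(\cT\). In~\cite[Remark~7.3]{DDF} the authors raise the question of
whether \(\{h=g\}\) is a finite union of arcs. Guided by an example of Uraltseva
for the classical obstacle problem, they also expect that \(h'\) can fail to be
Dini continuous. We answer both questions and identify the optimal modulus. In
the next statement derivatives are taken with respect to the arclength \(s\).

\begin{thm}\label{t:main}
Let \(\Omega\subset\R^2\) be bounded and open, assume that \(\partial\Omega\) and
\(g\) are real analytic, and let \(h\) be the trace of a minimizer
of~\eqref{e:functional}. Then:
\begin{enumerate}
\item[(i)] \(\cT\) is finite. Hence \(\{h=g\}\) and \(\{h\ne g\}\) have finitely
many connected components, and \(h\) is analytic outside the finite set
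\(\cT\cup\Sigma\).
\item[(ii)] \(h'\in BV(\partial\Omega)\), and there is \(C\) such that, on each
connected component of \(\partial\Omega\setminus\Sigma\),
\begin{equation}\label{e:modulus}
|h'(s_1)-h'(s_2)|\le\frac{C}{\bigl|\log|s_1-s_2|\bigr|}
\qquad\text{for }0<|s_1-s_2|\le\tfrac12 .
\end{equation}
\item[(iii)] Let \(p\in\cT\setminus\Sigma\). If \(s\) is measured from \(p\) in a
suitable direction, one of the following holds near \(p\):
\begin{enumerate}
\item[(a)] \(h=g\) for \(s\le0\), and
\[
|h-g|(s)=\bigl(\pi(1+g'(p)^2)+o(1)\bigr)\frac{s}{|\log s|}
\qquad\text{as }s\downarrow0;
\]
\item[(b)] \(h=g\) for \(s\le0\), and \(|h-g|(s)=(c+o(1))s^k\) as
\(s\downarrow0\), with \(c>0\) and \(k\ge3\) an odd integer;
\item[(c)] \(h\) is analytic and \(h-g\) has a zero of even order at \(p\).
\end{enumerate}
\end{enumerate}
\end{thm}

Alternative (a) occurs in a very simple situation, so~\eqref{e:modulus} cannot be
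improved.

\begin{thm}\label{t:annulus}
Let \(\Omega=\{X\in\R^2:1<|X|<2\}\) and \(g(X)=2X_1(|X|^2-1)\). Then \(\cT\)
consists of four points, all of type \emph{(a)}. In particular the modulus of
continuity of \(h'\) is at least \(c/|\log r|\) for small \(r\), and \(h'\) is
not Dini continuous.
\end{thm}

The discontinuous traces of~\cite{Simon82,Williams} arise from data which are not
analytic, and Theorem~\ref{t:DDF} might suggest that analyticity restores
continuity in every dimension. This is not the case.

\begin{thm}\label{t:higher}
Let \(n\ge3\). For \(\eps>0\) set
\[
K_\eps:=\{(x,y,z)\in\R^{n-2}\times\R\times\R:\ |x|^6-\eps|x|^4+y^4+z^2\le1\},
\qquad\Omega:=B_3\setminus K_\eps ,
\]
and let \(g=0\) on \(\partial B_3\) and \(g=M\) on \(\partial K_\eps\). If
\(\eps\) is small and the constant \(M\) is large, then \(\partial\Omega\) is
real analytic and no representative of \(h\) is continuous at \((0,0,1)\).
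\end{thm}

\begin{remark}[Sharpness]
Theorem~\ref{t:main}(i) is false for \(g\in C^\infty\). Indeed, by the triangle
inequality, \(v\) remains a minimizer if \(g\) is replaced by any function
\(\tilde g\) lying between \(g\) and \(h\). Inside an arc of
\(\{h\neq g\}\setminus\Sigma\), a smooth \(\tilde g\) can touch \(h\) exactly on
any prescribed compact set. Alternative (c) occurs with every even order \(2j\):
take the catenoid \(v=\arccosh|X|\) on the annulus above, with
\(g=-(1-X_1)^j\) on the inner circle and \(g=v\) on the outer one. We do not
construct examples of type (b).
\end{remark}

\begin{remark}[Connection to other planar free boundary problems]
Finiteness theorems proved by complex analysis go back to Lewy~\cite{Lewy} for
the thin obstacle problem and to Sakai~\cite{Sakai} for the classical one. The
results closest to (i) are those of De Philippis, Spolaor, and
Velichkov~\cite{DSV} and of Ferreri, Spolaor, and Velichkov~\cite{FSV}, on
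Bernoulli free boundaries touching a flat, respectively analytic, wall. From
\cite{FSV} we borrow the idea of subtracting the analytic solution whose free
boundary is the wall itself. There the difference solves a thin obstacle problem,
after a hodograph transform. Here we observe instead that the gradient of the
difference is parallel to one analytic vector field, along the fixed and the free
boundary alike. This field degenerates at \(\Sigma\), but its winding stays
bounded, and that is enough to conclude.
\end{remark}

The paper is organized as follows. Section~\ref{s:geometry} states the local
description of the graph that we take from~\cite{DDF} and introduces conformal
coordinates. In Section~\ref{s:RH} we show that transition points are isolated.
Section~\ref{s:asymptotics} gives the expansion of \(h-g\) and
Section~\ref{s:slope} the estimates for \(h'\). The three theorems are proved in
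Section~\ref{s:proofs}.

\section{Boundary geometry and conformal coordinates}\label{s:geometry}

Until the end of Section~\ref{s:slope} we work under the assumptions of
Theorem~\ref{t:main} and we fix \(p\in\cT\). All arguments are local, and
neighborhoods are shrunk whenever needed.

We use Euclidean coordinates \((x,y,z)\) in \(\R^3\) centered at \((p,g(p))\),
where \(y\) is the height, the \(x\)-axis is tangent to \(\partial\Omega\), and
the \(z\)-axis points into \(\Omega\). Locally
\(\partial\Omega\times\R=\{z=\varphi(x)\}\), where \(\varphi\) is analytic,
\(\varphi(0)=\varphi'(0)=0\), and \(\varphi''\) has the sign of \(\kappa\). In
particular \(\varphi''(x)\ne0\) for small \(x\neq0\). We regard \(g\) and \(h\)
as functions of \(x\) vanishing at \(0\), and we set
\[
a:=g'(0),\qquad A(\mathbf p):=I-\frac{\mathbf p\otimes\mathbf p}{1+|\mathbf p|^2}.
\]
The following description rests on the \(C^{1,\alpha}\) theorem of Simon and
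Bourni~\cite{Simon76,Bourni}.

\begin{prop}[{\cite[Theorem~1.2, Lemmas~2.4 and~3.1, Proposition~3.4]{DDF}}]\label{p:chart}
Up to replacing \((v,g)\) by \((-v,-g)\), we have \(h\ge g\) near \(0\). Near the
origin the graph of \(v\) is a graph \(\{z=u(x,y)\}\) over \(D=\{y>h(x)\}\), with
\(u\in C^{1,\alpha}(\overline D)\) for some \(\alpha\in(0,1)\), and
\begin{enumerate}
\item \(A(\nabla u):D^2u=0\) and \(u_y>0\) in \(D\);
\item \(u(x,h(x))=\varphi(x)\);
\item \(\nabla u(x,h(x))=(\varphi'(x),0)\) for \(x\) in the closure of \(\{h>g\}\).
\end{enumerate}
\end{prop}

Note that \(\nabla u(0)=0\). The functions \(x,y,u\) are harmonic on the minimal
surface, and the harmonic conjugate \(x^*\) of \(x\) is given by the classical
formula (cf.~\cite[\S\S3--4]{Osserman})
\[
dx^*=\frac{u_xu_y\,dx+(1+u_y^2)\,dy}{\sqrt{1+|\nabla u|^2}},\qquad x^*(0)=0 .
\]
Thus \(Z:=x+ix^*\) is a conformal coordinate of class
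\(C^{1,\alpha}(\overline D)\), with \(dZ=dx+i\,dy\) at the origin. Since \(h\) is
Lipschitz, \(Z\) is locally a bi-Lipschitz map of \(\overline D\) onto the closed
epigraph of the Lipschitz function
\begin{equation}\label{e:hstar}
h^*(x):=x^*(x,h(x))=h(x)+O(|x|^{1+\alpha}).
\end{equation}

To a vector \(V=(V_1,V_2)\) based at a point of \(\overline D\) we associate the
complex number \(\widehat V\) defined by \(V_1\,dx+V_2\,dy=\Re(\widehat V\,dZ)\).
The map \(V\mapsto\widehat V\) is a real-linear isomorphism which depends
H\"older continuously on the base point, and \(\widehat V=V_1-iV_2\) at the
origin. For a function \(w\) we have \(\widehat{\nabla w}=2\partial_Zw\). In
particular
\begin{equation}\label{e:N}
N:=-2\partial_Zu=\frac{-u_x+iu_y\sqrt{1+|\nabla u|^2}}{1+u_y^2}
\end{equation}
is a holomorphic function of \(Z\), continuous up to the boundary, and
\(\Im N>0\) in \(D\). By Proposition~\ref{p:chart}(3),
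\begin{equation}\label{e:free}
N(x,h(x))=-\varphi'(x)\quad\text{and}\quad h'=\sqrt{1+\varphi'^2}\,(h^*)'
\qquad\text{on }\{h>g\}.
\end{equation}

Finally we flatten the boundary. Extend \(h^*\) to a Lipschitz function on
\(\R\), and let \(\zeta\mapsto Z(\zeta)\) be a conformal map of the upper
half-plane onto its epigraph which fixes \(0\) and \(\infty\). A Lipschitz graph
is a quasicircle through \(\infty\), so this map extends to a quasiconformal
homeomorphism of \(\C\), see~\cite[Chapter~IV]{Ahlfors}. Consequently the map and
its inverse are locally H\"older continuous and
quasisymmetric~\cite[Chapter~3]{AIM}. Quasisymmetry means that, for some
homeomorphism \(\eta\) of \([0,\infty)\),
\begin{equation}\label{e:qs}
\frac{|Z(\zeta_0)-Z(\zeta_1)|}{|Z(\zeta_0)-Z(\zeta_2)|}
\le\eta\left(\frac{|\zeta_0-\zeta_1|}{|\zeta_0-\zeta_2|}\right).
\end{equation}
Functions on \(\overline D\) will also be viewed as functions of \(\zeta\) in the
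closure of \(B_\delta^+:=\{|\zeta|<\delta,\ \Im\zeta>0\}\). Real values of
\(\zeta\) are denoted by \(t\). They correspond to the boundary points
\((x(t),h(x(t)))\), and \(x(t)\) is increasing.

\section{Reduction to a Riemann--Hilbert problem}\label{s:RH}

By the Cauchy--Kovalevskaya theorem there is an analytic solution \(u_0\) of the
minimal surface equation, defined in a full neighborhood of the origin, such that
\(u_0=\varphi\) and \(\nabla u_0=\nabla\varphi\) on \(\{y=g(x)\}\). Hence
\[
u_0(x,y)-\varphi(x)=(y-g(x))^2R(x,y)
\]
with \(R\) analytic. Evaluating the equation on \(\{y=g(x)\}\) we find
\begin{equation}\label{e:R}
2R(x,g(x))=-\frac{\varphi''(x)}{1+\varphi'(x)^2+g'(x)^2}.
\end{equation}
We introduce
\[
w:=u-u_0,\qquad V:=2R\,(-g',1)+(y-g)\nabla R,
\]
so that \(V\) is analytic and \(\nabla(u_0-\varphi)=(y-g)V\). Our key observation
is that \(w\) satisfies the same linear boundary condition on \(\{h=g\}\) and on
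\(\{h>g\}\).

\begin{lem}\label{l:parallel}
If \(\varphi''(x)\ne0\), then at the point \((x,h(x))\) we have \(\nabla w=qV\),
where
\[
q=-(h-g)\quad\text{if }h(x)>g(x),\qquad q=\frac{u_y}{2R}\quad\text{if }h(x)=g(x).
\]
Moreover \(\nabla w(x,h(x))=0\) for every \(x\in\cT\).
\end{lem}

\begin{proof}
If \(x\) is in the closure of \(\{h>g\}\), Proposition~\ref{p:chart}(3) gives
\(u_y=0\) and \(\nabla w=\nabla(\varphi-u_0)=-(h-g)V\). This covers \(\{h>g\}\)
and \(\cT\). Near any other \(x\) we have \(h=g\), so \(w\) and
\(\partial_yu_0\) vanish along the graph of \(g\). Hence
\(\nabla w=u_y\,(-g',1)\), while \(V=2R\,(-g',1)\) and \(R\neq0\) by~\eqref{e:R}.
\end{proof}

When \(p\in\Sigma\) the field \(V\) vanishes at the origin, and possibly along
curves. The next lemma shows that its direction is nevertheless under control.

\begin{lem}\label{l:winding}
Near the origin \(V=\chi W\), where \(\chi\) is an analytic function and \(W\) is
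an analytic vector field with no zeros in a punctured disk. Moreover
\(\widehat W\) has a bounded, locally H\"older continuous argument \(\theta\) on
\(\overline D\setminus\{0\}\).
\end{lem}

\begin{proof}
By~\eqref{e:R}, \(V_2\not\equiv0\). The convergent power series in two real
variables form a two-dimensional local ring with unique factorization. Let
\(\chi\) be a greatest common divisor of \(V_1\) and \(V_2\). Then \(W_1\) and
\(W_2\) are coprime, so the ideal they generate contains a power of the maximal
ideal. Thus \(W\neq0\) in a punctured disk.

Choose a continuous argument of \(W\) on this disk slit along the negative
\(y\)-axis. On the positive \(y\)-axis we have \(W(0,r)=r^l(W_*+O(r))\) for some
\(l\geq 0\) and \(W_*\ne0\), so the argument is bounded there. Let \(j\) be the
vanishing order of \(W_2\) at the origin. As \(r\downarrow0\), the functions
\(\vartheta\mapsto r^{-j}W_2(r\cos\vartheta,r\sin\vartheta)\) converge to a
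nonzero trigonometric polynomial, uniformly on \(\{|\Im\vartheta|\le1\}\). By
Hurwitz's theorem, the number of zeros of \(W_2\) on \(\partial B_r\) is bounded
independently of \(r\). Between two consecutive zeros the argument oscillates by
at most \(\pi\), and therefore it is bounded on the slit disk. The conclusion
follows because \(\overline D\) does not meet the negative \(y\)-axis and
\(\widehat W=(W_1-iW_2)(1+o(1))\).
\end{proof}

We can now factor the gradient of \(w\) through a meromorphic function.

\begin{prop}\label{p:isolated}
The point \(p\) is isolated in \(\cT\). If \(p\notin\Sigma\), there are an
integer \(k\ge1\) and constants \(c\in\C\setminus\{0\}\) and
\(c_1\in\R\setminus\{0\}\) such that
\begin{equation}\label{e:order}
\widehat{\nabla w}(\zeta)=(c+o(1))\zeta^k,\qquad
(h-g)(x(t))=\bigl((c_1+o(1))t^k\bigr)_+
\end{equation}
as \(\zeta\to0\) in \(\overline{B_\delta^+}\) and as \(t\to0\).
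\end{prop}

\begin{proof}
\emph{Step 1: the similarity principle.} Set
\(f:=\widehat{\nabla w}=2\partial_Zw\). Since \(x\) and \(y\) are harmonic, the
Laplace--Beltrami operator of the graph of \(u\) is \(A(\nabla u):D^2\).
Subtracting the equations of \(u\) and \(u_0\) gives
\[
A(\nabla u):D^2w=\bigl(A(\nabla u_0)-A(\nabla u)\bigr):D^2u_0=O(|\nabla w|).
\]
The conformal factor of the coordinate \(Z\) is bounded, so
\(|\partial_{\bar Z}f|\le C|f|\). As in the theory of generalized analytic
functions~\cite{Vekua}, let \(E_1\) be the Cauchy transform, in the \(Z\)-plane,
of the bounded function equal to \(\partial_{\bar Z}f/f\) on
\(\{f\ne0\}\cap Z(B_\delta^+)\) and to \(0\) elsewhere. Then \(E_1\) is H\"older
continuous and \(e^{-E_1}f\) is holomorphic. Both properties persist in the
variable \(\zeta\).

\smallskip\noindent
\emph{Step 2: reflection.} Let \(\theta\) be as in Lemma~\ref{l:winding} and set
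\[
E_2(\zeta):=\frac1\pi\int_{-\delta}^{\delta}\frac{\theta(t)-\Im E_1(t)}{t-\zeta}\,dt,
\qquad F:=e^{-E_1-E_2}f .
\]
The density is locally H\"older continuous away from \(0\). By the
Plemelj--Privalov theorem, \(E_2\) extends continuously to \(\{0<|t|<\delta\}\),
where \(\Im(E_1+E_2)=\theta\). By Lemma~\ref{l:parallel}, \(f\in e^{i\theta}\R\)
on this set, so \(F\) is real there. Hence \(F\) extends by reflection to a
holomorphic function on \(B_\delta\setminus\{0\}\).

The density is also bounded, so \(|E_2(\zeta)|\le C|\log\Im\zeta|\) and thus
\(\log|F(\zeta)|\le C\bigl|\log|\Im\zeta|\bigr|\) near the origin. Averaging the
subharmonic function \(\log|F|\) over \(B_{|\zeta|/2}(\zeta)\), we obtain
\(\log|F(\zeta)|\le C\bigl|\log|\zeta|\bigr|\). Therefore \(F\) is meromorphic at
\(0\).

\smallskip\noindent
\emph{Step 3: \(p\) is isolated.} By Lemma~\ref{l:parallel}, the points of
\(\cT\setminus\{p\}\) close to \(p\) are zeros of \(F\). If \(F\not\equiv0\),
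they cannot accumulate at \(p\). If \(F\equiv0\), then \(w\equiv0\), and so
\((h-g)^2R(x,h(x))\equiv0\). By~\eqref{e:R} and the continuity of \(h\), we then
have \(h=g\) in a neighborhood of each nearby point of
\(\{h=g\}\setminus\Sigma\). Thus \(\cT\subset\Sigma\) near \(p\), which means
that \(p\in\Sigma\) and that \(p\) is again isolated.

\smallskip\noindent
\emph{Step 4: the case \(p\notin\Sigma\).} The datum is attained where the
boundary is convex, so \(\kappa(p)<0\) and \(R(0)>0\). We can take \(W=V\), and
then \(\theta\) is H\"older continuous at the origin as well. It follows that
\(E_2\) is continuous at \(0\) and that \(F\) is holomorphic in \(B_\delta\),
with \(F(0)=0\). By Step~3, \(F\) vanishes to a finite order \(k\ge1\), which
proves the first formula in~\eqref{e:order}. On the real axis
\(q=Fe^{E_1+E_2}/\widehat V\) is the product of \(F\) and a positive continuous
function. Since \(u_y\ge0\) and \(R>0\), Lemma~\ref{l:parallel} gives
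\(h-g=(-q)_+\), and the second formula follows.
\end{proof}

\section{Expansion of the trace at a transition point}\label{s:asymptotics}

By Proposition~\ref{p:isolated} only two situations are possible. We call \(p\)
\emph{two-sided} if \(h>g\) in a punctured neighborhood of \(0\). Otherwise we
call it \emph{one-sided}, and we orient the \(x\)-axis so that, near \(0\),
\[
h=g\quad\text{for }x\le0,\qquad h>g\quad\text{for }x>0 .
\]
In both cases \(N\) is real on \((0,\delta)\) and \(\Im N>0\) in \(B_\delta^+\).
Hence \(N\) extends across \((0,\delta)\), and \(N'>0\) there by Hopf's lemma. In
view of~\eqref{e:free}, this implies
\begin{equation}\label{e:m}
-\varphi'(x)=c_0x^m+O(x^{m+1})\qquad\text{with }c_0>0\text{ and }m\ge1 .
\end{equation}
Note that \(m=1\) exactly when \(p\notin\Sigma\).

At a two-sided point the datum plays no role, and the proof
of~\cite[Theorem~1.3(iii)]{DDF}, which builds on~\cite{Kinderlehrer}, applies. We
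include the argument in our notation.

\begin{lem}\label{l:two-sided}
If \(p\) is two-sided, both branches of \(h\) extend analytically across \(p\).
If in addition \(p\notin\Sigma\), then \(h\) is analytic near \(p\).
\end{lem}

\begin{proof}
Now \(N\) is real on the whole diameter, so it extends across \(0\) with
\(N'(0)>0\), and we may use it as the parameter \(\zeta\). Then
\(-\varphi'(x(t))=t\). Hence \(m\) is odd and \(x(t)=\sum_{j\ge1}a_jt^{j/m}\),
where the roots are real and \(a_1>0\). Choose \(b_j\in\C\) with
\[
\Re b_j=a_j,\qquad\Re(b_je^{i\pi j/m})=(-1)^ja_j,\qquad|b_j|\le C|a_j| .
\]
If \(m\) divides \(j\) we take \(b_j=a_j\), and otherwise the two equations
determine \(b_j\). The function \(Z-\sum_jb_j\zeta^{j/m}\) is continuous and
purely imaginary on the diameter, so it is holomorphic near \(0\). Thus \(Z\) is
a convergent power series in \(\zeta^{1/m}\). On each side, \(h^*\) is therefore
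an analytic function of \(|t|^{1/m}\), hence of \(x\). If \(m=1\) the two series
in \(x\) agree. We conclude by~\eqref{e:free}.
\end{proof}

At a one-sided point we have to convert~\eqref{e:order} to the variable \(x\).
The logarithm appears because, when \(k=1\), the map \(t\mapsto x(t)\) is not
Lipschitz.

\begin{prop}\label{p:expansion}
Let \(p\notin\Sigma\) be one-sided. Then the integer \(k\) in~\eqref{e:order} is
odd and, as \(x\downarrow0\),
\[
(h-g)(x)\sim\pi(1+a^2)\frac{x}{|\log x|}\quad\text{if }k=1,\qquad
(h-g)(x)\sim c_2x^k\quad\text{if }k\ge3,
\]
where \(c_2>0\).
\end{prop}

\begin{proof}
Since \(p\) is one-sided, \eqref{e:order} forces \(k\) to be odd and \(c_1>0\).
By Theorem~\ref{t:DDF} and~\eqref{e:hstar}, \(h^*\) has derivative \(a\) at
\(0\). Hence the bounded harmonic function \(\arg(Z/\zeta)\) tends to
\(\arctan a\) as \(\zeta\to0\) along the real axis, and therefore as
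\(\zeta\to0\) in \(B_\delta^+\). It follows that
\[
\frac{Z(r\zeta)}{|Z(ir)|}\longrightarrow\frac{1+ia}{\sqrt{1+a^2}}\,\zeta
\qquad\text{as }r\downarrow0,
\]
locally uniformly in the open half-plane. These maps are locally equicontinuous
by~\eqref{e:qs}, so the convergence holds up to the real axis. In particular
\(|Z(2ir)|/|Z(ir)|\to2\). If \(P\) denotes the harmonic function
\(x^*-ax=\Im((1-ia)Z)\), we deduce that
\begin{equation}\label{e:P}
|Z(\zeta)|=|\zeta|^{1+o(1)},\qquad P(ir)\sim(1+a^2)\,x(r),\qquad x(r)=r^{1+o(1)} .
\end{equation}
By~\eqref{e:hstar}, \eqref{e:order}, and~\eqref{e:P}, on the real axis
\[
P(t)=(h-g)(x(t))+O(|x(t)|^{1+\alpha})=(c_1+o(1))\,t_+^k+O(|t|^{1+\alpha/2}).
\]
The difference between \(P\) and the Poisson integral of its values on
\((-\delta,\delta)\) extends by odd reflection. Thus, for some \(\ell\in\R\),
\[
P(ir)=\frac r\pi\int_{-\delta}^\delta\frac{P(t)}{t^2+r^2}\,dt+\ell r+O(r^2).
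\]
If \(k=1\) this gives \(P(ir)\sim\frac{c_1}{\pi}r|\log r|\), and by~\eqref{e:P}
\[
(h-g)(x(r))\sim c_1r\sim\pi(1+a^2)\frac{x(r)}{|\log x(r)|}.
\]
If \(k\ge3\), then \(|P(t)|\le C|t|^{1+\alpha/2}\), and so
\(P(ir)=\ell'r+O(r^{1+\alpha/2})\) for some \(\ell'\). By~\eqref{e:P} we must
have \(\ell'>0\). Hence \(x(r)/r\) has a positive limit, and the claim follows
from~\eqref{e:order}.
\end{proof}

\section{Logarithmic decay of the slope}\label{s:slope}

In this section \(p\) is one-sided, and it may belong to \(\Sigma\). We denote by
\(b\) the right derivative of \(h\) at \(0\), which exists by
Theorem~\ref{t:DDF}. Our goal is the following estimate.

\begin{prop}\label{p:slope}
For small \(x>0\) we have \(|h'(x)-b|+x|h''(x)|\le C/|\log x|\). Moreover \(h''\)
is integrable in a right neighborhood of \(0\).
\end{prop}

Holomorphic functions on \(B_\delta^+\) with real boundary values on
\((0,\delta)\) will be extended by reflection to the slit disk
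\(B_\delta\setminus(-\delta,0]\). If such a function \(Y\) has \(\Im Y>0\) in
\(B_\delta^+\), then
\begin{equation}\label{e:typical}
Y'(t)>0\quad\text{and}\quad|Y'(\zeta)|\le CY'(t)
\qquad\text{for }0<t<\delta/2,\ |\zeta-t|\le t/2,
\end{equation}
with \(C\) universal. This is the classical estimate for typically real
functions. Indeed, the Taylor coefficients at \(t\) satisfy
\(a_j\rho^j=\frac2\pi\int_0^\pi\Im Y(t+\rho e^{i\vartheta})\sin j\vartheta\,d\vartheta\)
for \(\rho<t\), and \(|\sin j\vartheta|\le j\sin\vartheta\) gives
\(|a_j|t^{j-1}\le ja_1\).

Using~\eqref{e:m}, write \(-\varphi'=\Pi^m\) with \(\Pi\) real analytic and
\(\Pi'(0)>0\). With the principal root, set
\[
\xi:=\Pi^{-1}(N^{1/m}).
\]
This function is continuous on \(\overline{B_\delta^+}\), it is holomorphic with
\(\Im\xi>0\) in \(B_\delta^+\), and
\begin{equation}\label{e:xi}
\xi(t)=x(t)\quad\text{for }t>0,\qquad N=c_0\xi^m(1+O(|\xi|)).
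\end{equation}
We first show that \(\xi\) and \(Z\) are asymptotically proportional.

\begin{lem}\label{l:ratio}
We have \(\xi/Z\to(1+ib)^{-1}\) as \(\zeta\to0\) in \(\overline{B_\delta^+}\).
\end{lem}

\begin{proof}
For \(t>0\) we have \(Z/\xi=1+ih^*(x)/x\), which tends to \(1+ib\). Since
\(|\arg\xi-\arg Z|<3\pi/2\), the function \((\xi/Z)^{1/4}\) has positive real
part, so it becomes bounded after a M\"obius transformation. By Lindel\"of's
theorem, the claimed convergence is uniform in each sector
\(0\le\arg\zeta\le\pi-\eps'\). By the quasisymmetry of \(Z\mapsto\zeta\), it is
then uniform in the complement, in \(\overline D\), of each wedge
\[
\mathcal W_\eps:=\{x<0,\ 0\le y-g(x)<\eps|x|\}.
\]

It remains to control the wedges. By~\eqref{e:N} and~\eqref{e:xi},
\(|\nabla u|\le C|x|^m\) on the curve \(\{y=g(x)+2|x|,\ x<0\}\), and so
\(|u|\le C|x|^{m+1}\) on this curve. As \(u_y>0\) and \(u(x,g(x))=\varphi(x)\)
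for \(x<0\), the same bound for \(u\) holds in all of \(\mathcal W_2\). We view
\(A(\nabla u):D^2u=0\) as a linear equation with H\"older coefficients, with
Dirichlet datum \(\varphi\) on the graph of \(g\). The interior and boundary
Schauder estimates at scale \(|x|\) give
\[
|\nabla u|+|x||D^2u|\le C|x|^m\qquad\text{in }\mathcal W_1 .
\]
Hence \(|\partial_y(N/Z^m)|\le C/|x|\) in \(\mathcal W_1\), and \(N/Z^m\)
oscillates by at most \(C\eps\) on each vertical segment of \(\mathcal W_\eps\).
Since \(\eps\) is arbitrary, \(N/Z^m\to c_0(1+ib)^{-m}\) in \(\overline D\).
By~\eqref{e:xi}, \((\xi/Z)^m\to(1+ib)^{-m}\). The lemma follows because \(\xi/Z\)
is continuous on the connected set \(\overline{B_\delta^+}\setminus\{0\}\).
\end{proof}

We can thus define \(U\) by
\[
Z=\xi\,\bigl(1+i(b+U)\bigr).
\]
It is holomorphic in \(B_\delta^+\) and continuous in the closure, with
\(U(0)=0\). On \((0,\delta)\) it is real, and
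\begin{equation}\label{e:hU}
h^*(x(t))=x(t)\,(b+U(t)).
\end{equation}
The next lemma says that, on the other half of the diameter, \(U\) stays close to
a curve which is either transversal to the real axis or has a nondegenerate
tangency with it.

\begin{lem}\label{l:curve}
There are \(\lambda\in[0,\pi)\), \(\gamma\in(0,1)\), and \(\beta\in\C\) with
\(\Im\beta<0\), such that
\begin{equation}\label{e:curve}
\Im\bigl(e^{-i\lambda}(U+\beta U^2)\bigr)=O(|U|^3+|t|^\gamma)
\qquad\text{on }(-\delta,0).
\end{equation}
\end{lem}

\begin{proof}
Along \(\{y=g(x),\ x<0\}\) both \(Z/x\) and \(dZ/dx\) equal
\(1+ia+O(|x|^\alpha)\). Differentiating \(u(x,g(x))=\varphi(x)\) we get
\(\Re(N\,dZ/dx)=-\varphi'(x)\). We divide by \(c_0x^m\) and use~\eqref{e:xi} and
Lemma~\ref{l:ratio} to find
\[
\Re\Phi(U)=1+O(|x|^\alpha),\qquad\text{where }
\Phi(U):=\frac{(1+ia)^{m+1}}{(1+i(b+U))^m}.
\]
In particular \(\Re\Phi(0)=1\). Now \(\Phi'(0)\neq0\) and
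\[
\Phi(U)-\Phi(0)=\Phi'(0)\bigl(U+\beta U^2+O(|U|^3)\bigr),
\qquad\beta=-\frac{i(m+1)}{2(1+ib)},
\]
so that \(\Im\beta=-\frac{m+1}{2(1+b^2)}\). It suffices to choose \(\lambda\)
with \(\Phi'(0)\in ie^{-i\lambda}\R\) and to recall that \(x(t)\) is H\"older
continuous.
\end{proof}

In the transversal case \(U\) decays like a power, and in the tangential case it
decays at least logarithmically.

\begin{lem}\label{l:decay}
Set \(\Theta(t):=\sup\{|U'(\zeta)|:|\zeta-t|\le t/4\}\). Then
\(|U(t)|+t\Theta(t)\le C/|\log t|\) for small \(t>0\), and \(\Theta\) is
integrable in a right neighborhood of \(0\).
\end{lem}

\begin{proof}
By~\eqref{e:curve}, \(\Im(e^{-i\lambda}U)=O(|U|^2+|t|^\gamma)\) for \(t<0\), and
therefore
\begin{equation}\label{e:square}
e^{-2i\lambda}U^2=|U|^2+O(|U|^3+|t|^\gamma)\qquad\text{on }(-\delta,0).
\end{equation}

\smallskip\noindent
\emph{Case 1: \(0<\lambda<\pi\).} Set \(Y:=ie^{-i\lambda}U^2\). Then
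\(\Re Y=\sin\lambda\,|U|^2\) for \(t>0\), while
\(\Re Y=-\sin\lambda\,|U|^2+O(|U|^3+|t|^\gamma)\) for \(t<0\). Hence, if
\(\delta\) and \(\eps\in(0,\gamma)\) are small, for every \(\tau>0\) we have
\[
\Re\frac{Y(t)}{t\,(t+i\tau)^\eps}\ge
\frac{\frac12\sin\lambda\,|U(t)|^2-C|t|^\gamma}{|t|\,|t+i\tau|^\eps}
\qquad\text{for }0<|t|<\delta .
\]
Apply Cauchy's theorem to \(Y(\zeta)\zeta^{-1}(\zeta+i\tau)^{-\eps}\) on
\(B_\delta^+\setminus B_r\). The integral over the outer arc is bounded
independently of \(\tau\). The one over the inner arc tends to \(0\) as
\(r\downarrow0\), because \(U(0)=0\). Letting first \(r\downarrow0\) and then
\(\tau\downarrow0\), we obtain
\[
\int_{-\delta}^\delta|U(t)|^2\,|t|^{-1-\eps}\,dt<\infty .
\]
Next we apply Cauchy's formula to \(U^2/\zeta\) on the slit disk, where again the
origin gives no contribution. If \(\Re\zeta>0\) and \(t<0\), then
\(|t-\zeta|\ge|t|^\eps|\zeta|^{1-\eps}\). So, for such \(\zeta\) in
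\(B_{\delta/2}\),
\[
\frac{|U(\zeta)|^2}{|\zeta|}\le
C+C\int_{-\delta}^0\frac{|U(t)|^2}{|t|\,|t-\zeta|}\,dt\le C|\zeta|^{\eps-1}.
\]
By Cauchy's estimates \(|U(t)|+t\Theta(t)\le Ct^{\eps/2}\), which is more than we
need.

\smallskip\noindent
\emph{Case 2: \(\lambda=0\).} By~\eqref{e:curve} and~\eqref{e:square}, after
decreasing \(\delta\) we have \(\Im U\ge c|U|^2-C|t|^\gamma\) on \([-\delta,0)\),
with \(c>0\). Moreover \(|\Im U|\le C\arg\zeta\) on the half-circle
\(\{|\zeta|=\delta\}\), since \(U\) is now holomorphic near the point \(\delta\).
Set \(Y:=U+L\zeta^\gamma\). If \(L\) is large, then
\[
\Im Y\ge c|U|^2+|t|^\gamma\ge c'|Y|^2\quad\text{on }[-\delta,0),\qquad
\Im Y\ge\arg\zeta\quad\text{on the half-circle}.
\]
By the maximum principle \(\Im Y>0\) in \(B_\delta^+\). Hence \(Y\) is increasing
and positive on \((0,\delta]\), and the origin is its only zero in
\(\overline{B_\delta^+}\).

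The positive harmonic function \(\Im(-1/Y)=\Im Y/|Y|^2\) is at least
\(c''\arg\zeta\) on \(\partial B_\delta^+\setminus\{0\}\), for some \(c''>0\).
The difference of these two functions is bounded from below, so the inequality
holds in all of \(B_\delta^+\). Both sides vanish on \((0,\delta)\), and
comparing their normal derivatives gives \((-1/Y)'(t)\ge c''/t\). Integrating
from \(t\) to \(\delta\),
\[
0<Y(t)\le\frac{1}{c''\log(\delta/t)}.
\]
By~\eqref{e:typical}, \(Y'(t)\le CY'(t')\) for \(t'\in[2t/3,t]\), whence
\(tY'(t)\le CY(t)\). By~\eqref{e:typical} again,
\(\Theta(t)\le CY'(t)+Ct^{\gamma-1}\). Both claims follow, since \(Y'\) is
integrable near \(0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:slope}]
Let \(t>0\) be small. By~\eqref{e:qs} and the Lipschitz continuity of \(h^*\),
\(x(t)\le C(x(t)-x(t/2))\). Applying~\eqref{e:typical} to \(\xi\), we deduce that
\(\xi(t)\le Ct\xi'(t)\) and \(t|\xi''(t)|\le C\xi'(t)\). Hence
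\(\Lambda:=\xi/\xi'\) satisfies \(0<\Lambda(t)\le Ct\) and
\(|\Lambda'(t)|\le C\). Differentiating~\eqref{e:hU} we get
\[
\sigma(t):=(h^*)'(x(t))=b+U+\Lambda U',\qquad
\sigma'=(1+\Lambda')U'+\Lambda U'',\qquad x\,(h^*)''=\Lambda\sigma' .
\]
Since \(t|U''(t)|\le4\Theta(t)\), we have \(|\sigma'|\le C\Theta\). By
Lemma~\ref{l:decay}, \((h^*)'\) has finite variation in a right neighborhood of
\(0\), and
\[
|(h^*)'-b|+x|(h^*)''|\le C/|\log t| .
\]
Finally, \(|\log t|\) and \(|\log x(t)|\) are comparable, because \(x(t)\) and
its inverse are H\"older continuous. We pass from \(h^*\) to \(h\)
by~\eqref{e:free}.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

We begin by assembling the local results.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The set \(\cT\) is compact and, by Proposition~\ref{p:isolated}, discrete. Hence
it is finite. Near a point outside \(\cT\cup\Sigma\), either \(h\equiv g\), or
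\(h\ne g\) and \(h\) is analytic by Theorem~\ref{t:DDF}. This proves (i).

For (ii), consider a one-sided neighborhood of a point of \(\cT\cup\Sigma\). By
Theorem~\ref{t:DDF} and Lemma~\ref{l:two-sided}, \(h\) is there the restriction
of a function analytic across the point, unless we are on the detached side of a
one-sided transition point. In that case Proposition~\ref{p:slope} shows that
\(h'\) has finite variation. Moreover, let \(0\le x_1<x_2\) be small and set
\(d:=x_2-x_1\). If \(d\ge x_2^2\), then
\[
|h'(x_1)-h'(x_2)|\le\frac{C}{|\log x_2|}\le\frac{2C}{|\log d|}.
\]
If \(d<x_2^2\), then \(x_1\ge\sqrt d/2\) and
\(|h'(x_1)-h'(x_2)|\le Cd/x_1\le2C\sqrt d\). The change from \(x\) to arclength
is analytic. Hence \(h'\) has finite variation and satisfies~\eqref{e:modulus} on
each of the finitely many components of
\(\partial\Omega\setminus(\cT\cup\Sigma)\). Since \(h'\) is continuous at the
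points of \(\cT\setminus\Sigma\), (ii) follows.

Finally, let \(p\in\cT\setminus\Sigma\). If \(p\) is one-sided,
Proposition~\ref{p:expansion} gives (a) or (b), because \(s=x+O(x^3)\). If \(p\)
is two-sided, Lemma~\ref{l:two-sided} gives (c), the order being even because
\(h-g\) does not change sign.
\end{proof}

Both examples use the classical comparison with catenoids (cf.~\cite{Finn}), in
the following form.

\begin{lem}\label{l:catenoid}
Let \(\Omega=B_R\setminus K\subset\R^n\) be smooth, with \(K\subset B_R\)
compact, and let \(v\) minimize~\eqref{e:functional}. If
\(K\subset\overline{B_\rho(X_0)}\), then
\[
v\le\sup_{\partial B_R\setminus B_\rho(X_0)}g+\rho\arccosh\frac{R+|X_0|}{\rho}
\qquad\text{in }B_R\setminus\overline{B_\rho(X_0)} .
\]
\end{lem}

\begin{proof}
By approximation we may assume \(K\subset B_\rho(X_0)\). The function
\(\psi(X):=\rho\arccosh(|X-X_0|/\rho)\) is nonnegative and satisfies
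\[
\operatorname{div}\frac{\nabla\psi}{\sqrt{1+|\nabla\psi|^2}}
=\frac{(n-2)\rho}{|X-X_0|^2}\ge0,
\]
so \(-\psi\) is a supersolution. Recall that \(v\) attains \(g\) continuously on
\(\partial B_R\). By the comparison principle, the maximum of \(v+\psi\) over the
closure of \(B_R\setminus\overline{B_\rho(X_0)}\) is attained on the boundary. It
is not attained on \(B_R\cap\partial B_\rho(X_0)\), where \(v\) is smooth and
\(\psi\) has infinite radial derivative. Hence it is attained on
\(\partial B_R\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:annulus}]
\emph{Step 1: symmetry and monotonicity.} We have \(g=0\) on the inner circle and
\(g=6X_1\) on the outer one, where the datum is attained. By strict convexity two
minimizers have the same gradient, so the minimizer is unique. In particular it
is odd in \(X_1\) and even in \(X_2\).

We use the standard two-point rearrangement. Let \(H\ni e_1\) be a half-plane
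with \(0\in\partial H\), and let \(\sigma\) be the reflection across
\(\partial H\). Replace \(v\) by \(\max\{v,v\circ\sigma\}\) in \(H\) and by
\(\min\{v,v\circ\sigma\}\) outside \(H\). This preserves the area, the trace on
the outer circle, and the integral of \(|h|\) on the inner circle. By uniqueness,
\(v\ge v\circ\sigma\) in \(H\). If \(\vartheta\) is the polar angle, we conclude
that \(\partial_\vartheta v\le0\) for \(0<\vartheta<\pi\).

\smallskip\noindent
\emph{Step 2: the detachment set.} We apply Lemma~\ref{l:catenoid} to \(-v\),
with \(X_0=(-3,0)\) and \(\rho=4\). On \(\partial B_2\setminus B_4(X_0)\) we have
\(X_1\ge\frac12\), and so
\[
v\ge3-4\arccosh\tfrac54=3-4\log2>0\qquad\text{on }(1,2)\times\{0\}.
\]
Every limit value of \(v\) at a boundary point lies between the values of \(g\)
and \(h\) at that point (see~\cite[Lemma~2.1]{DDF} and the definition following
it). Thus \(h(e_1)>0\), while \(h(e_2)=0\) by symmetry. By Step~1, on the inner
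circle \(\{h>0\}=\{|\vartheta|<\vartheta_0\}\) for some
\(\vartheta_0\in(0,\pi/2]\), and \(\{h<0\}\) is the opposite arc. Since \(h-g\)
does not change sign near a transition point, \(\vartheta_0<\pi/2\). So \(\cT\)
consists of four points, and by symmetry it suffices to study the point \(p\)
with \(\vartheta=\vartheta_0\).

\smallskip\noindent
\emph{Step 3: \(k=1\).} In the coordinates of Section~\ref{s:geometry} the axis
of the annulus is \(\{x=0,\ z=-1\}\), and \(u_0=\sqrt{\cosh^2y-x^2}-1\) is the
catenoid. The scalar product of the rotation field \((1+z,0,-x)\) with the normal
\((u_x,u_y,-1)\) is
\[
J:=x+(1+u)u_x=\pm u_y\,\partial_\vartheta v ,
\]
with a fixed sign. By Step~1, \(J\) does not change sign in \(D\). On the other
hand \(x+(1+u_0)\partial_xu_0=0\), so that
\[
J=(1+u)w_x+w\,\partial_xu_0 .
\]
By~\eqref{e:order}, \(w_x=\Re(c\zeta^k)+o(|\zeta|^k)\). Integrating \(\nabla w\)
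from the origin along a path in \(\overline D\) of length at most \(C|Z|\), and
using quasisymmetry, we also get \(|w|\le C|Z||\zeta|^k\). Therefore
\(J=\Re(c\zeta^k)+o(|\zeta|^k)\). For \(k\ge2\) this changes sign in every
half-disk \(B_r^+\). Hence \(k=1\), and \(p\) is of type (a) by
Proposition~\ref{p:expansion}. The bound on the modulus of continuity follows
from \(h'(p)=0\) and the mean value theorem.
\end{proof}

We finally turn to higher dimensions, where the set of positive mean curvature
can be a thin cone. The datum is attained on this cone, but we show that the
trace stays bounded on a second cone with the same vertex. The barrier is a
polynomial, in the spirit of~\cite{Yeressian} and~\cite[Lemma~5.3]{DDF}, chosen
here so as to tolerate a change of sign of the mean curvature.

\begin{proof}[Proof of Theorem~\ref{t:higher}]
In this proof \((x,y,z)\) are the coordinates of the statement and \(t\) is the
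height. Set \(P_\eps:=|x|^6-\eps|x|^4+y^4\). The critical values of
\(P_\eps+z^2\) are nonpositive, so \(\partial K_\eps\) is an analytic
hypersurface, contained in \(B_2\) for small \(\eps\). Near \((0,0,1)\) we have
\(\Omega=\{z>\varphi_\eps(x,y)\}\), where \(\varphi_\eps:=\sqrt{1-P_\eps}\).

\smallskip\noindent
\emph{Step 1: points where the datum is attained.} On \(\{y=0\}\),
\[
A(\nabla\varphi_\eps):D^2\varphi_\eps=2n\eps|x|^2+O(|x|^4).
\]
Thus, for small \(x\ne0\), the mean curvature of \(\partial\Omega\) is positive
at \((x,0,\varphi_\eps(x,0))\), and \(h=M\) in a neighborhood of this point.

\smallskip\noindent
\emph{Step 2: a bound away from \(K_0\).} We claim that for each \(d>0\) there is
\(T=T(d)\) such that, if \(\eps\) is small depending on \(d\), then for every
\(M\)
\begin{equation}\label{e:T}
v(X)\le T\qquad\text{for all }X\in\Omega\text{ with }\dist(X,K_0)\ge d .
\end{equation}
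Indeed, for small \(\eps\) the set \(K_\eps\) lies within distance \(d/2\) of the
convex set \(K_0\). So there is a unit vector \(e\) such that
\((X'-X)\cdot e\le-d/2\) for all \(X'\in K_\eps\). With \(X_0:=X-\frac{37}{d}e\)
we get \(|X'-X_0|^2\le|X-X_0|^2-1\) on \(K_\eps\). Now~\eqref{e:T} follows from
Lemma~\ref{l:catenoid} with \(\rho^2=(37/d)^2-1\).

\smallskip\noindent
\emph{Step 3: the barrier.} Let \(\mathcal B:=\{|x|^2+y^2+t^2\le r^2\}\), with
\(r<1\) to be chosen, and fix \((x_0,y_0)\) with \(|x_0|<|y_0|\le r/10\). Set
\[
L:=2n+4,\qquad S:=y^2-y_0^2,\qquad\varrho^2:=|x-x_0|^2+t^2,\qquad
Q:=L^2S^2-LS\varrho^2+\varrho^4 .
\]
Then \(Q\ge\frac12(L^2S^2+\varrho^4)\), \(Q(x_0,y_0,0)=0\), and
\(|D^2Q|\le C(y^2+y_0^2+\varrho^2)\). In the variables \((x,y,t)\),
\[
\Delta Q=\bigl(12L^2-2(n-1)L\bigr)y^2-\bigl(4L^2-2(n-1)L\bigr)y_0^2-4\varrho^2
\le12L^2y^2-4(y_0^2+\varrho^2).
\]
Moreover, if \(r\) is small and \(\eps\le1\),
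\[
D^2\varphi_\eps\le-\frac{D^2P_\eps}{2\varphi_\eps}
\le-5y^2\,e_y\otimes e_y+C\eps|x|^2I\qquad\text{in }\mathcal B .
\]
Let \(\mu:=1/(6L^2)\) and \(\Psi:=\varphi_\eps+\mu Q\). Since
\(|\nabla\Psi|\le Cr^3\) in \(\mathcal B\), we can fix \(r\), depending only on
\(n\), so that
\[
A(\nabla\Psi):D^2\Psi\le-4y^2+C\eps|x|^2+3y^2-3\mu(y_0^2+\varrho^2)
\qquad\text{in }\mathcal B .
\]
As \(|x|^2\le2(y_0^2+\varrho^2)\) and \(y_0\ne0\), for \(\eps\) small depending
only on \(n\) we obtain
\begin{equation}\label{e:super}
A(\nabla\Psi):D^2\Psi<0\qquad\text{in }\mathcal B .
\end{equation}

\smallskip\noindent
\emph{Step 4: sliding.} For \(\tau\in(0,1]\) and \((x,y,t)\in\mathcal B\), the
point \((x,y,\Psi(x,y,t)+\tau)\) belongs to \(\Omega\). Note that
\(\varphi_\eps\ge\varphi_0\) and that \(Q\ge c(n)>0\) on \(\partial\mathcal B\).
Hence, if \(\tau=1\) or \((x,y,t)\in\partial\mathcal B\), this point has distance
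at least \(d=d(n)>0\) from \(K_0\). We fix \(\eps\) so that~\eqref{e:T}
and~\eqref{e:super} hold. Then the inequality
\begin{equation}\label{e:slide}
v\bigl(x,y,\Psi(x,y,t)+\tau\bigr)<T+1+t
\end{equation}
is true in those two cases. We claim that it is true on all of
\(\mathcal B\times(0,1]\).

Otherwise, let \(\tau_*\in(0,1)\) be the largest value for which it fails.
Equality then holds at an interior point of \(\mathcal B\). Near the
corresponding point of \(\R^{n+1}\), the function \(G:=v(x,y,z)-T-1-t\) is
nonpositive on \(\{z\ge\Psi+\tau_*\}\), and it vanishes at that point. Since
\(\nabla G\ne0\), we must have \(\partial_zG<0\) there. So the minimal
hypersurface \(\{G=0\}\) is locally a graph \(\{z=u(x,y,t)\}\), and \(u\) touches
\(\Psi+\tau_*\) from below. At the touching point
\[
0=A(\nabla u):D^2u\le A(\nabla\Psi):D^2\Psi,
\]
which contradicts~\eqref{e:super}.

Evaluating~\eqref{e:slide} at \((x_0,y_0,0)\), we find
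\(v(x_0,y_0,\varphi_\eps(x_0,y_0)+\tau)<T+1\) for all \(\tau\in(0,1]\). Hence
\(h\le T+1\) almost everywhere on the graph of \(\varphi_\eps\) over
\(\{|x|<|y|<r/10\}\). By Step~1, every neighborhood of \((0,0,1)\) in
\(\partial\Omega\) also contains a nonempty open set where \(h=M\). Since \(T\)
does not depend on \(M\), the theorem follows for any \(M>T+1\).
\end{proof}

\end{document}
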